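\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Trapping of Tempering and Annealing Algorithms in the Binary Ising Perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel tempering and simulated annealing are analyzed on the storage problem of the binary Ising perceptron with $K$ variables. With the number of errors as energy, we prove that at every load $0<\alpha\le1$ they misclassify a fraction $1/2-o(1)$ of the examples for a stretched-exponential time. This holds for annealing with any cooling schedule and for tempering with any ladder of temperatures below $K^{1/4-\eps}$. Their capacity is therefore zero, whereas message passing followed by rounding is known to reach $0.7624$.
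\end{abstract}

\maketitle

\section{Introduction}

Statistical physics has supplied two broad families of algorithms for hard search problems. In the first, a walker relaxes in contact with a heat bath. The bath is cooled gradually in simulated annealing (SA)~\cite{KGV}, while in parallel tempering (PT) several replica trade temperatures~\cite{SW,HN}. The second family, message passing (MP), iterates equations for marginals obtained from the cavity method. Thermal methods apply to any cost function and are the usual yardstick for MP.

Alamino, Neirotti and Saad~\cite{ANS} compared the two families on the storage problem of the binary Ising perceptron (BIP). They introduced an online MP algorithm whose replica see the examples in different orders, and their main finding was that it stores more examples than PT. The comparison was a simulation with $K=21$ variables and $10^4$ replica. It leaves open whether the gap persists for large $K$, and how wide it becomes.

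The MP side is by now well understood. Solutions exist up to the Krauth--M\'ezard load $\alpha_c\approx0.833$~\cite{KM}; see~\cite{Shmalo} for the status of the proof. Reinforced MP comes fairly close to it in simulations~\cite{BZ}. The load provably reached in polynomial time has risen from $0.005$~\cite{KR} to $0.1$~\cite{LSZ} and $0.327$~\cite{JL}. Recently Zhang and Sun~\cite{ZS} reached $\alpha_{\rm reg}\approx0.7624$, the threshold for the Lipschitz algorithms studied in~\cite{HSS}.

On the thermal side the evidence is of four kinds. (a) Horner's dynamical mean-field theory predicts freezing with a nonzero error at every load~\cite{Horner}, and freezing at all temperatures has been traced to the discontinuity of the cost~\cite{MPZ}. (b) Simulations show that Monte Carlo search is easily trapped~\cite{EdMC}. (c) Typical solutions are isolated, as predicted in~\cite{HK} and proved in~\cite{GL}. This does not by itself obstruct an algorithm, since MP finds atypical solutions. (d) There are rigorous barriers for Lipschitz and query-limited algorithms~\cite{HSS,ZS,ZS2}, but only above $\alpha_{\rm reg}$. To our knowledge, no earlier theorem prevents PT or SA from solving the problem at a load such as $0.5$. Results on runs from a prescribed start are scarce in general; one example concerns planted cliques~\cite{CMZ}.

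In this work we prove that these methods do no better than random guessing, to leading order, at any positive load. A replica of PT whose temperature stays below $K^{1/4-\eps}$ never gets further than $K^{\eps}$ flips from its starting point. SA, under any cooling schedule, stays within $K^{3/4+\eps}$ errors of the value expected from guessing. Both statements hold for a time $\exp(K^{c})$, with $c>0$ depending on $\eps$. We do not raise the threshold $\alpha_{\rm reg}$. What is new is the other half of the comparison in~\cite{ANS}, which turns a numerical advantage at one size into an asymptotic separation.

Section~\ref{s:model} defines the problem and the algorithms. Section~\ref{s:flat} states the geometric fact behind our results, and sections~\ref{s:PT} and~\ref{s:SA} apply it to PT and SA. Section~\ref{s:perf} makes the comparison with MP, and section~\ref{s:concl} lists what remains open. The geometric fact is derived in the appendices.

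\section{Exemplar Problem - Storing Random Examples}
\label{s:model}

Let $K$ be odd. We are given $N$ examples $(s_\mu,y_\mu)\in\{\pm1\}^K\times\{\pm1\}$ with independent uniform entries, and we call $a_\mu=y_\mu s_\mu$ the \emph{rows}. A variable vector, or vertex, $x\in\{\pm1\}^K$ stores example $\mu$ if $a_\mu\cdot x>0$. The energy is the number of errors~\cite{GD},
\begin{equation}
E(x)=\sum_{\mu=1}^N e_{a_\mu}(x),\qquad e_a(x)=\one\{a\cdot x<0\}.
\end{equation}
If $x$ is chosen without looking at the data, $E(x)$ is binomial with mean $N/2$. The capacity of an algorithm is the supremum of the loads $\alpha=N/K$ at which it reaches $E=0$ with probability tending to one.

Write $x^j$ for $x$ with coordinate $j$ flipped, and $\Delta_j(x)=E(x^j)-E(x)$. A Metropolis step at inverse temperature $\beta$ proposes a uniform $j$ and accepts with probability $\min\{1,e^{-\beta\Delta_j(x)}\}$. SA makes such steps along a prescribed nondecreasing sequence of values of $\beta$. PT keeps $n$ replica at inverse temperatures $\beta_1,\dots,\beta_n$. It interleaves their Metropolis steps with Metropolis exchanges between temperatures, in an order that does not depend on the configurations. All walkers start at uniformly random vertices.

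In~\cite{ANS} an output is scored by $\one\{E>0\}$. Walkers driven by that indicator would search blindly, and each visited vertex would be a solution with probability $2^{-N}$. We therefore give them the graded cost $E$.

Throughout, $\ell=\ln K$ and
\begin{equation}
K/\ell^2\le N\le K.
\end{equation}
Probabilities refer to both the examples and the algorithm. The letters $c,C$ denote positive absolute constants, and all statements hold once $K$ is large enough in terms of the fixed parameters.

Let $a$ be a uniform row. One flip changes $e_a$ with probability
\begin{equation}
p=2^{1-K}\binom{K-1}{(K-1)/2}\asymp K^{-1/2},
\end{equation}
and only if $|a\cdot x|=1$, an event of probability at most $2p$. Let $x,z$ be at Hamming distance $d=d(x,z)\le K/2$. Then $a\cdot x=U+V$ and $a\cdot z=U-V$, where $U$ and $V$ are independent sums of $K-d$ and $d$ signs. Hence
\begin{equation}
\label{e:two}
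\PP\big(e_a(x)\ne e_a(z)\big)\le C\sqrt{\frac dK},\qquad
\PP\big(|a\cdot x|=|a\cdot z|=1\big)\le\frac{C}{\sqrt{K(1+d)}} .
\end{equation}

\begin{lemma}
\label{l:osc}
Fix $x_0$ and an integer $1\le d\le K^{3/5}$. With probability at least $1-K^{-d}$, every $x$ within distance $d$ of $x_0$ satisfies $|E(x)-E(x_0)|\le CK^{1/4}d^{3/4}\sqrt\ell$.
\end{lemma}

\begin{proof}
The difference is a sum of independent symmetric terms bounded by one, with total variance at most $C\sqrt{Kd}$. Bernstein's inequality gives failure probability at most $K^{-3d}$ for each of the at most $(K+1)^d$ vertices.
\end{proof}

\section{Flat Paths}
\label{s:flat}

At a fixed load, one flip changes the status of about $\sqrt K$ examples, in both directions, and so changes $E$ by about $K^{1/4}$. By Lemma~\ref{l:osc}, a walker cannot keep descending at this rate. If it is too cold to climb, it can travel far only by taking unusually flat steps while missing the steep descents on offer. We show that it cannot do this for long.

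Fix $0<\kappa\le1/100$ and set
\begin{equation}
W=K^{1/4-\kappa},\qquad \delta=\kappa/10^4 .
\end{equation}
A step $x\to x^j$ has \emph{tail} $x$. It is a \emph{drop} if $\Delta_j(x)<-W$, and it is \emph{flat} if $|\Delta_j(x)|\le W$. Let $D(x)$ be the number of drops available at $x$.

We generate proposals from stacks, as in~\cite{Wilson}. Each vertex carries its own sequence of independent uniform coordinates, and the $i$-th proposal made at $x$ is the $i$-th entry of the sequence at $x$. This does not alter the law of a walk. Call the step $x\to x^j$ \emph{open} if it is flat and $j$ occurs in the stack at $x$ before every drop. Given the rows, steps with distinct tails are open independently, with probability
\begin{equation}
\label{e:open}
\frac{\one\{|\Delta_j(x)|\le W\}}{1+D(x)} .
\end{equation}

A long trajectory may wind many times through a small region, so we retain only well-separated portions of it. Let $r=\lfloor K^{3/10}\rfloor$. A \emph{skeleton} rooted at $x_0$ is a sequence of $k\le K^{1/7}$ self-avoiding paths, called pieces, of $m$ steps each. We require $K^\kappa\le m\le K^{2/5}$, with $m=\lfloor K^{2/5}\rfloor$ if $k>1$. The first piece starts at $x_0$. Each later piece starts at distance $r+1$ from the union of the earlier ones and stays at distance greater than $r$ from it. The total number of steps is $M=km$.

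\begin{proposition}
\label{p:main}
Fix $x_0$, $k$ and $m$. The probability that some skeleton rooted at $x_0$ has at least $(1-\delta)M$ open steps is at most $e^{-M}$.
\end{proposition}

The proof, in appendix~\ref{a:main}, is a sprinkling argument. We hide a small random fraction of the rows. The visible rows determine a short list of candidates for each step, and the weights~(\ref{e:open}) nearly pay for choosing from these lists. The hidden rows then make it very unlikely that the chosen steps are flat, by the estimates of appendix~\ref{a:small}. The argument allows a path to flip the same coordinate many times.

\section{Parallel Tempering}
\label{s:PT}

We first treat a much larger class of algorithms. Let $0<\eps\le1/100$ and $w=K^{1/4-\eps}$. An \emph{$\eps$-cold search} starts at a vertex independent of the data and proposes uniformly random flips. It accepts a flip if $\Delta_j<-w$ and rejects it if $\Delta_j>w$. In all other cases the decision is arbitrary, and may depend on the examples, the past and any other walkers.

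\begin{theorem}
\label{t:cold}
With probability at least $1-\exp(-K^{\eps/3})$, an $\eps$-cold search remains forever within distance $K^{\eps/2}$ of its start, and satisfies $|E-N/2|\le K^{1/2+\eps}$ at all times.
\end{theorem}

\begin{proof}
Take $\kappa=\eps/10$, $k=1$ and $m=\lfloor K^{\eps/2}\rfloor$, so that $mw<W$. Assume that the bound of Lemma~\ref{l:osc} holds with $d=m$ and that no skeleton as in Proposition~\ref{p:main} exists. Suppose that the search reaches distance $m$. Erase its loops in chronological order, and stop when the remaining path first has $m$ steps.

Every erased loop has at most $m$ steps. Each of them raises $E$ by at most $w$, and their energy changes sum to zero. An erased loop therefore contains no drop. Since proposed drops are always accepted, a drop proposed at a vertex of the final path must be the step of that path at that vertex. It follows that every step of the path is either a drop or open.

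The number of drops on the path is at most
\[
\big(CK^{1/4}m^{3/4}\sqrt\ell+mw\big)/W\le CmK^{-\eps/40}\sqrt\ell+1<\delta m .
\]
The path is thus a skeleton of the excluded kind, a contradiction. The energy bound follows from Lemma~\ref{l:osc} and Hoeffding's inequality for the starting vertex.
\end{proof}

\begin{corollary}
\label{c:PT}
Run PT with at most $\exp(K^{\eps/4})$ replica, all at temperatures at most $K^{1/4-2\eps}$, for at most $\exp(K^{\eps/4})$ steps. With probability at least $1-\exp(-K^{\eps/4})$, every configuration visited has $|E-N/2|\le K^{1/2+\eps}$.
\end{corollary}

\begin{proof}
Follow each configuration as it is passed between temperatures. A flip with $\Delta_j>w$ is accepted with probability at most $\exp(-K^\eps)$. If all such flips are rejected, each replica performs an $\eps$-cold search. A union bound over steps and replica finishes the proof.
\end{proof}

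The exchange rule played no role here. The same proof covers adaptively tuned ladders within this temperature range, and heat-bath updates. It also covers replica coupled by any interaction energy that changes by at most $w/2$ per flip.

Moving the whole ladder to high temperatures does not help, because the replica then have no incentive to lower their energy. Write $G=N/2-E$. For fixed $x$, Hoeffding's lemma gives
\begin{equation}
\label{e:mgf}
\EE\,e^{\lambda G(x)}\le e^{\lambda^2N/8}.
\end{equation}

\begin{proposition}
\label{p:hot}
Suppose that $n\le K^{1/4}$ and $\sum_i\beta_i^2\to0$. With probability tending to one, every configuration visited by PT in $\exp(K^{1/4})$ steps has $E\ge N/2-o(N)$.
\end{proposition}

\begin{proof}
With probability $1-o(1)$ all replica start with $G\ge-K^{2/3}$. Restricted to this event, their joint law given the rows is bounded by
\[
2^{-Kn}\exp\Big(\sum_i\beta_i\big[G(x_i)+K^{2/3}\big]\Big).
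\]
This measure is invariant under PT, so the bound persists at all times.

Fix $\lambda>0$. By~(\ref{e:mgf}) and Markov's inequality, with probability $1-o(1)$ we have $2^{-K}\sum_xe^{bG(x)}\le\exp(b^2N/8+K^{1/4})$ for all $2n$ values $b=\beta_i$ and $b=\beta_i+\lambda$. The probability that a given replica has $G\ge\lambda N$ at a given time is then at most $\exp(-\lambda^2N+\lambda^2N/8+o(N))$. Now sum over replica and times.
\end{proof}

Consequently, a ladder of at most $K^\eps$ temperatures whose extremes differ by a factor of at most $K^{1/4-3\eps}$ fails wherever it is placed. Either its highest temperature is at most $K^{1/4-2\eps}$, and Corollary~\ref{c:PT} applies, or its lowest exceeds $K^\eps$, and Proposition~\ref{p:hot} applies.

\section{Simulated Annealing}
\label{s:SA}

A walker that is cooled from a very high temperature enters the cold regime at a vertex that depends on the data. The strength of the bound in Proposition~\ref{p:main} lets us absorb this dependence.

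\begin{theorem}
\label{t:SA}
Let $0<\eps\le1/100$, and let $0\le\beta_1\le\beta_2\le\dots\le\infty$ be any schedule. With probability at least $1-\exp(-K^{\eps/5})$, SA satisfies
\begin{equation}
|E-N/2|\le K^{3/4+\eps}
\end{equation}
throughout its first $T=\lfloor\exp(K^{\eps/5})\rfloor$ steps.
\end{theorem}

This includes Metropolis dynamics at any fixed temperature. By a union bound, taking the best of $\exp(K^{\eps/6})$ independent runs makes no difference.

\begin{proof}
Set $\beta_*=K^{-1/4+\eps/2}$ and $\kappa=\eps/4$, so that $\beta_*W=K^{\eps/4}$. Take $k=\lfloor K^{1/7}\rfloor$ and $m=\lfloor K^{2/5}\rfloor$, so that $M\sim K^{19/35}$.

\emph{The hot stage.} Consider the steps with $\beta_t\le\beta_*$, and kill the walker as soon as $|G|>g:=2\beta_*N$. Given the rows, the law $\mu_t$ of the surviving walker satisfies
\begin{equation}
\label{e:dom}
\mu_t(x)\le2^{-K}e^{\beta_t[G(x)+g]} .
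\end{equation}
Indeed, $G+g\ge0$ on the support of $\mu_{t-1}$, so the bound for $\mu_{t-1}$ remains true with $\beta_t$ in place of $\beta_{t-1}$. The right side is invariant under step $t$, so it also bounds the law after that step and before killing.

By~(\ref{e:mgf}), the probability of being killed at a given step, or at the start, is at most
\[
\EE\big[e^{2\beta_*G};G>g\big]+\PP(G<-g)\le2e^{-4\beta_*^2N}.
\]
So the walker survives the hot stage except with probability $2(T+1)e^{-4\beta_*^2N}$.

By~(\ref{e:dom}), the law of its final vertex $x_0$ is at most $e^{4\beta_*^2N}$ times the uniform law, and $4\beta_*^2N\le4K^{1/2+\eps}=o(M)$. Use fresh stacks from now on, and let $B$ be the ball of radius $3M$ around $x_0$. By Proposition~\ref{p:main} and Lemma~\ref{l:osc}, the following hold except with probability $e^{-M/2}$:
\begin{itemize}
\item[(i)] every skeleton rooted at $x_0$ has more than $\delta M$ steps that are not open;
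\item[(ii)] $|E(x)-E(x_0)|\le K^{2/3}$ for all $x\in B$.
\end{itemize}

\emph{The cold stage has few drops.} Fix rows and $x_0$ satisfying (ii), and confine the walker to $B$ by rejecting moves that leave it. We bound the number of drops by the entropy production, a device also used in~\cite{LMRRW}. We may assume that each $\beta_t$ is finite, by continuity.

Let $P_t$ be the kernel of step $t$, let $\pi_t$ be the law of the position $X_t$ after it, and let $H_t$ be the entropy of $\pi_t$. By detailed balance, the relative entropy of $\pi_{t-1}(x)P_t(x,z)$ with respect to $\pi_t(z)P_t(z,x)$ equals
\[
H_t-H_{t-1}-\beta_t\,\EE\big[E(X_t)-E(X_{t-1})\big].
\]
Under the second law, $x\to z$ is a drop with probability at most $e^{-\beta_tW}$. Apply the variational formula for relative entropy to $\beta_tW/2$ times the indicator of a drop. This gives
\[
\frac W2\,\PP(\text{step $t$ is a drop})\le\frac{H_t-H_{t-1}+e^{-\beta_tW/2}}{\beta_t}-\EE\big[E(X_t)-E(X_{t-1})\big].
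\]
Since $1/\beta_t$ is nonincreasing and $0\le H_t\le\ln|B|\le4M\ell$, summation by parts bounds the expected number of drops by
\[
\frac2W\left(\frac{4M\ell+Te^{-\beta_*W/2}}{\beta_*}+2K^{2/3}\right)\le CM\ell K^{-\eps/4}.
\]
The same bound holds from any vertex of $B$ and any later starting time. Markov's inequality, applied repeatedly, then shows that there are at most $\delta M$ drops, except with probability $\exp(-c\delta K^{\eps/4}/\ell)$. In addition, no move raises $E$ by more than $W$, except with probability $T\exp(-K^{\eps/4})$.

\emph{The walker is trapped.} Suppose that all these events hold and that the walker reaches distance $3M$ from $x_0$. Up to that time it agrees with the confined walker. Erase the loops from this part of the trajectory.

Take the first $m$ steps of the resulting path as the first piece. Given some pieces, find the last vertex of the path within distance $r$ of them, and let the next piece consist of the $m$ steps that begin at the following vertex. Since $k(m+r+1)\le2M$, we obtain all $k$ pieces of a skeleton.

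If one of its steps is not open, the walker must have taken a drop from the tail of that step. At most $\delta M$ steps are therefore not open, contradicting (i). So the walker stays in $B$, and $|G|\le g+K^{2/3}\le K^{3/4+\eps}$. The exceptional probabilities sum to less than $\exp(-K^{\eps/5})$.
\end{proof}

\section{Performance}
\label{s:perf}

We can now compare the two families on the same random examples. Zhang and Sun~\cite[Theorems 1 and 2]{ZS} prove that $\alpha_{\rm reg}\ge0.7624006147$. They also give a polynomial-time algorithm that finds a solution with probability tending to one at every fixed $\alpha<\alpha_{\rm reg}$. It consists of approximate MP, a linear program and a rounding step, and it applies to independent standardized subgaussian entries, including ours. Combining their result with Corollary~\ref{c:PT} and Theorem~\ref{t:SA} gives the following.

\begin{corollary}
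Fix $0<\alpha<\alpha_{\rm reg}$. With probability tending to one, MP followed by rounding stores all $N$ examples in polynomial time. On the same examples, every configuration visited by SA, or by PT as in Corollary~\ref{c:PT}, misclassifies $(1/2-o(1))N$ of them for a stretched-exponential time. The capacity of these thermal algorithms is zero.
\end{corollary}

Even the weakest MP rule in~\cite{ANS} wins this comparison. There, naive replication was found to reduce to the clipped Hebb rule $x_j=\sgn\sum_\mu a_{\mu j}$. For odd $N$, this rule makes $a_\mu\cdot x$ a sum of $K$ independent signs with mean at least $(2N)^{-1/2}$. By Hoeffding's inequality it makes no error with probability at least $1-Ne^{-K/(4N)}$. For $K/\ell^2\le N\le K/(5\ell)$ it therefore stores every example with probability tending to one, while the thermal algorithms above get half of them wrong.

Our results are asymptotic, and we have not optimized the constants. They do not conflict with the good performance of PT at $K=21$, where the energy scale $K^{1/4}$ is only about two.

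\section{Conclusions}
\label{s:concl}

Our aim was to determine how large the advantage of MP over thermal search is on the BIP. We found that it is as large as possible. At loads where MP can remove every error, SA with any cooling schedule and PT below temperature $K^{1/4-\eps}$ remove only a vanishing fraction of them. The cause is the roughness of the error count. A cold walker descends in steps of order nearly $K^{1/4}$, and long flat paths that would let it go on are too rare.

Several questions remain. We have not treated PT with a ladder extending from temperatures of order one to above $K^{1/4-\eps}$, or with hot ladders outside Proposition~\ref{p:hot}. In those cases we cannot control the correlation with the data that repeated exchanges build up. Smoothed costs and moves that flip many variables at once are also outside our theorems. Finally, the large-$K$ capacity of the particular replicated rule of~\cite{ANS} is not determined here.

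\appendix

\section{Anti-concentration of Energy Differences}
\label{a:small}

In the appendices $n$ denotes the size of a family of ordered pairs $(x,x')$ of vertices. For a uniform row $a$, let $v=v(a)\in\{0,\pm1\}^n$ have entries $e_a(x')-e_a(x)$. Its law is symmetric, since $v(-a)=-v(a)$. Call the family \emph{$\lambda$-conditioned} if
\[
\EE(\theta\cdot v)^2\ge\lambda p|\theta|^2\quad\text{for all }\theta\in\mathbb R^n .
\]
This property does not depend on the data and passes to subfamilies.

\begin{lemma}
\label{l:cond}
Consider $n\le K$ pairs whose $2n$ vertices are distinct and lie within distance $K^{3/5}$ of $x_0$. For every $1\le h\le K$ there is a $\lambda$-conditioned subfamily of at least $n/(40h)$ pairs, with $\lambda=c\ln(2h)/\ell$.
\end{lemma}

\begin{proof}
Put $\rho_0=\ln(2h)/(20\ln 2K)\le1/20$. Choose $\rho$ uniformly in $[0,\rho_0]$ and erase each coordinate independently with probability $\rho$. Split the $2n$ vertices into blocks that agree on the unerased coordinates.

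By Shearer's inequality~\cite{Shearer}, the unerased coordinates of a uniformly chosen vertex carry on average at least a fraction $1-\rho$ of its entropy. The logarithm of the size of its block therefore has mean at most $\rho_0\ln2n$. Hence the first vertex of a uniformly chosen pair lies in a block of size at least $2h$ with probability at most $1/10$. Its partner lies in the same block with probability at most $1/20$.

Keep each pair independently with probability $1/(20h)$. A block of size less than $2h$ contains a vertex of another kept pair with probability at most $1/10$. For a kept pair, let $\psi$ be the probability, over the erasures, that its first vertex is the only kept vertex in its block. We have shown that
\[
\EE\sum_{\rm kept}\psi\ge\frac34\cdot\frac{n}{20h}.
\]
The number of kept pairs with $\psi\ge1/2$ is at least $\sum_{\rm kept}(2\psi-1)$, so for some outcome it is at least $n/(40h)$. Take these pairs as the subfamily.

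Given $\theta$, assign the coefficients $\gamma_x=-\theta_i$ and $\gamma_{x'}=\theta_i$ to the $i$-th pair $(x,x')$. Two vertices share a block with probability $\rho^{d(x,z)}$, so
\begin{equation}
\label{e:block}
\int_0^{\rho_0}\sum_{x,z}\gamma_x\gamma_z\rho^{d(x,z)}\,d\rho
=\rho_0\,\EE\sum_{\rm blocks}\Big(\sum_{x\in{\rm block}}\gamma_x\Big)^2\ge\frac{\rho_0}{2}|\theta|^2 .
\end{equation}

It remains to compare this form with that of $\theta\cdot v=-\frac12\sum_x\gamma_x\sgn(a\cdot x)$. Write $K=2L+1$ and $u_i=4^{-i}\binom{2i}{i}$, so that $p=u_L$. The Fourier coefficients of the majority function vanish at even levels and have modulus $p\binom Li/\binom{2L}{2i}$ at level $2i+1$~\cite[Theorem 5.19]{OD}. Their squares at that level sum to
\[
\frac{K}{2i+1}\,u_Lu_iu_{L-i}\ge p^3 .
\]
Let $\hat\gamma(S)=\sum_x\gamma_x\prod_{j\in S}x_j$, and let $S_\rho$ contain each coordinate independently with probability $(1-\rho)/2$. For $\rho$ uniform in $[-1,1]$, the size of $S_\rho$ is uniform on $\{0,\dots,K\}$. Parseval's identity gives
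\begin{align*}
4\,\EE(\theta\cdot v)^2&\ge\frac{p^3(K+1)}2\int_0^{\rho_0}\EE\big[\hat\gamma(S_\rho)^2;|S_\rho|\text{ odd}\big]\,d\rho\\
&=\frac{p^3(K+1)}4\int_0^{\rho_0}\sum_{x,z}\gamma_x\gamma_z\big(\rho^{d(x,z)}-\rho^{K-d(x,z)}\big)\,d\rho .
\end{align*}
The subtracted terms contribute at most $4K20^{-K/2}\rho_0|\theta|^2$ to the integral. Since $p^2K\ge c$, the claim follows from~(\ref{e:block}).
\end{proof}

A skeleton lies within distance $2M$ of $x_0$, and $2M+1\le K^{3/5}$. Each of its tails $x$ satisfies
\begin{equation}
\label{e:pot}
\sum_{\text{tails }z}\big(1+d(x,z)\big)^{-1/2}\le m+\frac{M}{\sqrt{r+1}}\le2K^{2/5}.
\end{equation}
Call a family of pairs \emph{attached} to the skeleton if each pair can be assigned to a tail within distance one of both its vertices, with at most $K^{2\delta}$ pairs per tail.

\begin{lemma}
\label{l:small}
Let a family of $n$ pairs be attached to a skeleton and $\lambda$-conditioned, with $\lambda\le1$. Let $X=\sum_{\mu\in J}v(a_\mu)$ for a fixed nonempty set $J$ of rows. For $\omega\ge W$ and $\chi=\omega/\sqrt{|J|p}$,
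\begin{equation}
\sup_u\PP\big(|X-u|_\infty\le\omega\big)\le\big(C\lambda^{-3}\chi^{3/4}\big)^{n/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Fourier method of Esseen and Hal\'asz~\cite{Halasz}, followed by dependent random choice~\cite{FS}. We may assume that $C\lambda^{-3}\chi^{3/4}\le1$.

An entry of $v$ is nonzero only if $|a\cdot x|=1$ at the corresponding tail. By~(\ref{e:two}) and~(\ref{e:pot}),
\begin{equation}
\label{e:mom}
\lambda np\le\EE|v|^2\le2np,\qquad \EE|v|^4\le CnpK^{2/5+2\delta}\le np\,\omega^2 .
\end{equation}
Also $\PP(v=0)\ge1/2$. Indeed, $|a\cdot x_0|\ge\sqrt K/2$ with probability at least $0.6$, and by Hoeffding's inequality all the vertices satisfy $|a\cdot(x-x_0)|<\sqrt K/2$ with probability $1-o(1)$. Thus $\phi(\theta)=\EE\cos(\theta\cdot v)$ is nonnegative.

Let $\theta$ be a centered Gaussian vector with covariance $\omega^{-2}$ times the identity. Then
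\begin{align}
\PP\big(|X-u|_\infty\le\omega\big)&\le e^{n/2}\,\EE\,e^{-|X-u|^2/(2\omega^2)}\le e^{n/2}\,\EE_\theta\,\phi(\theta)^{|J|}\notag\\
&\le e^{n/2}\big[\PP(\theta\in\mathcal B)+e^{-n/\sqrt\chi}\big],
\label{e:esseen}
\end{align}
where $\mathcal B=\{\theta:|J|(1-\phi(\theta))\le n/\sqrt\chi\}$.

Let $Q$ be the law of $v$ biased by $|v|^2$, and let $\|\cdot\|$ denote distance to $2\pi\mathbb Z$. Take $\theta\in\mathcal B$ and a subspace $\mathcal U$ of dimension at most $n/2$. From~(\ref{e:mom}), the conditioning assumption and $1-\cos y\ge\|y\|^2/5$, we get
\[
\EE_Q\frac{{\rm dist}(v,\mathcal U)^2}{|v|^2}\ge\frac\lambda4,\qquad
\EE_Q|v|^2\le\frac{\omega^2}{\lambda},\qquad
\EE_Q\frac{\|\theta\cdot v\|^2}{|v|^2}\le\frac{5\chi^{3/2}}{\lambda\omega^2}.
\]
The first ratio is at most one, so it is at least $\lambda/8$ with probability at least $\lambda/8$. Applying Markov's inequality to the other two, we find that with $Q$-probability at least $\lambda/16$,
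\begin{equation}
\label{e:three}
{\rm dist}(v,\mathcal U)^2\ge\frac{\lambda|v|^2}8,\qquad
|v|^2\le\frac{32\omega^2}{\lambda^2},\qquad
\|\theta\cdot v\|\le\frac{13\chi^{3/4}|v|}{\lambda\omega}.
\end{equation}

Draw $\lceil n/2\rceil$ independent vectors from $Q$, and test~(\ref{e:three}) for each, with $\mathcal U$ the span of its predecessors. For $\theta\in\mathcal B$, all the tests succeed with probability at least $(\lambda/16)^{\lceil n/2\rceil}$.

Now instead fix vectors that pass the first two tests. Given the earlier products, $\theta\cdot v$ is Gaussian with standard deviation $\sigma\ge\sqrt{\lambda/8}\,|v|/\omega$. Such a variable lies within $y$ of $2\pi\mathbb Z$ with probability at most $Cy(1+1/\sigma)$. So each third test succeeds with conditional probability at most $C\chi^{3/4}\lambda^{-2}$.

Comparing the two estimates gives $\PP(\theta\in\mathcal B)\le(C\chi^{3/4}\lambda^{-3})^{\lceil n/2\rceil}$. Insert this in~(\ref{e:esseen}) and use $e^{-2/\sqrt\chi}\le C\chi^{3/4}$.
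\end{proof}

\section{Derivation of Proposition~\ref{p:main}}
\label{a:main}

Each piece after the first has at most $K^{r+2}$ possible starting vertices. These choices contribute a total factor $e^{o(M)}$, and there are at most $K^{2M}$ skeletons.

\subsection{Light rows and regular tails}

Given a skeleton, let $Z(a)$ be the number of its tails $x$ with $|a\cdot x|=1$. Call a row \emph{heavy} if $Z>K^{0.46}$, and \emph{light} otherwise. Let $\nu_j(x)$ count the light rows whose status differs between $x$ and $x^j$. A tail $x$ is \emph{regular} if
\[
|\nu_j(x)-Np|\le K^{-0.01}Np\quad\text{for all }j .
\]

\begin{lemma}
\label{l:reg}
Except with probability $2K^{-M}$, every skeleton has at most $200M$ heavy rows and at most $\delta M$ irregular tails.
\end{lemma}

\begin{proof}
By~(\ref{e:two}) and~(\ref{e:pot}), $\EE Z^2\le CMK^{-0.1}$. The expected number of heavy rows is therefore at most $CMK^{-0.02}$. It exceeds $200M$ with probability at most $(CK^{-0.02})^{200M}\le K^{-3M}$, and we sum over skeletons.

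If more than $\delta M$ tails are irregular, there are a set $Y$ of at least $\delta M/2$ tails and coordinates $j_x$ for which the deviations all have the same sign. For a fixed such choice, $\sum_{x\in Y}\nu_{j_x}(x)$ is a sum of $N$ independent terms in $[0,K^{0.46}]$. Each term has mean
\[
|Y|p-O\big(K^{-0.46}\,\EE Z^2\big)=|Y|p\,\big(1-O(K^{-0.06}/\delta)\big).
\]
Chernoff's bound gives probability at most $2\exp(-c\delta MK^{0.02}/\ell^2)$ for the deviation. There are at most $K^{2M}(K+1)^M$ choices.
\end{proof}

\subsection{A blurred energy}

Given $W\le\tau\le K^{1/4-\kappa/2}$, set $f=\tau^2/(Np)\le K^{-\kappa/2}$. Let the $\xi_\mu$ be independent of each other and of the data, equal to $\pm1$ with probability $f/2$ each and to $0$ otherwise. For a set $I$ of exempt rows, define
\begin{equation}
\hat E=E+\sum_{\mu\notin I}\xi_\mu e_{a_\mu},\qquad J=\{\mu\notin I:\xi_\mu=-1\},
\end{equation}
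and put $\hat\Delta_j(x)=\hat E(x^j)-\hat E(x)$. For fixed $\xi$ and $I$, the function $\hat E$ does not depend on the rows in $J$. These are the hidden rows.

Now fix data satisfying Lemma~\ref{l:reg}, and fix a skeleton. Let $I$ consist of all its heavy rows, or only of those with $\xi_\mu\ne0$. Since $fN\gg M$, we have
\begin{equation}
\label{e:J}
|J|p\ge\tau^2/4
\end{equation}
except with probability $e^{-cfN}$.

At a regular tail, $\hat\Delta_j(x)-\Delta_j(x)$ is distributed as a sum of $\nu_j(x)$ copies of $\xi_\mu$. It is symmetric, with variance $(1+O(K^{-0.01}))\tau^2$. Let $\bar\Phi$ be the standard Gaussian tail. Bernstein's inequality and the Berry--Esseen theorem give
\begin{equation}
\label{e:tail}
\PP_\xi\big(\hat\Delta_j-\Delta_j\le-y\tau\big)\
\begin{cases}
\le2e^{-y^2/2}&\text{for }0\le y\le\ell,\\
\ge\bar\Phi(y)/2&\text{for fixed }y .
\end{cases}
\end{equation}

\subsection{Cliffs are rare}

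Set $\tau_1=WK^{\kappa/4}$ and $W_*=2\ell\tau_1$, and let $F_x(u)=\#\{j:\Delta_j(x)\le u\}$. Call $x$ a \emph{cliff} if
\[
F_x(W_*)>K^\delta\big(1+D(x)\big).
\]
At a cliff many flips are nearly flat but few are drops, so the weight~(\ref{e:open}) does not pay for the choice of the next step.

\begin{lemma}
\label{l:cliff}
The probability that the conclusion of Lemma~\ref{l:reg} holds and some skeleton has more than $\delta M$ regular tails that are cliffs is at most $K^{-M}$.
\end{lemma}

\begin{proof}
Fix such data and such a skeleton. We shall use the visible rows to name many flips whose true energy changes lie in a window much narrower than the fluctuation caused by the hidden rows.

\emph{Choice of scale.} Put $q=10/\kappa$. For each regular cliff $x$, choose the integer $i\ge0$ that maximizes $2^{-qi}F_x(2^iW_*)$. Since $F_x\le K$, we have $2^i\le K^{\kappa/10}$. One value of $i$ is shared by a set $Y$ of at least $\delta M/\ell$ of these tails. With $V=2^iW_*$, every $x\in Y$ satisfies
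\begin{equation}
\label{e:scale}
F_x(V)>K^\delta\big(1+D(x)\big),\qquad F_x(2^bV)\le2^{qb}F_x(V)\quad(b=0,1,\dots).
\end{equation}

\emph{Selection.} Let $\eta\in(0,1)$ be a small constant, fixed at the end in terms of $\delta$ alone. Blur the energy with $\tau=V/\eta\le K^{1/4-\kappa/2}$, exempting all heavy rows. Let $U_{x,j}$ be further independent uniform variables on $[0,1]$, and let $t$ be a large constant. For $x\in Y$, \emph{select} the flip $(x,j)$ if
\[
\hat\Delta_j(x)\le-t\tau\qquad\text{and}\qquad U_{x,j}\le K^\delta/F_x(V).
\]
Call a flip \emph{narrow} if $|\Delta_j(x)|\le2V$, and \emph{wide} otherwise.

At least $F_x(V)/2$ flips at $x$ have $-W\le\Delta_j\le V$. By~(\ref{e:tail}), the expected number of selected narrow flips at $x$ is therefore at least $\frac14\bar\Phi(t+\eta)K^\delta$. By~(\ref{e:tail}) and~(\ref{e:scale}), the expected number of selected wide flips at $x$ is at most
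\[
2+2K^\delta\sum_{b\ge1}2^{q(b+1)}e^{-(t+2^b\eta)^2/2}.
\]
Here the constant $2$ accounts for the drops and for the ranges with $t+2^b\eta>\ell$. The ratio of the sum to $\bar\Phi(t+\eta)$ tends to zero as $t\to\infty$. Fix $t$ so that the second expectation is at most $1/200$ of the first.

Let $\mathcal N$ and $\mathcal W$ be the total numbers of selected narrow and wide flips. Since $\mathcal N\le K^2$, with probability at least $K^{-2}$ over $(\xi,U)$ we have
\begin{equation}
\label{e:NW}
\mathcal N-100\,\mathcal W\ge\tfrac1{16}\bar\Phi(t+\eta)\,|Y|K^\delta .
\end{equation}

Except with probability $e^{-c\ell^2}$, all the differences $\hat\Delta_j(x)-\Delta_j(x)$ with $x\in Y$ have modulus at most $\ell\tau$. Then, by~(\ref{e:scale}), at most $(2\ell/\eta)^qF_x(V)$ flips at $x$ pass the first selection test. By Chernoff's bound, at most $K^{2\delta}$ of them also pass the second, except with probability $e^{-K^\delta}$. So with probability at least $K^{-2}/2$, both~(\ref{e:J}) and~(\ref{e:NW}) hold and no tail has more than $K^{2\delta}$ selected flips.

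\emph{Well-conditioned classes.} At each tail, pair up the selected neighbors $x^j$ in order, leaving out at most one. This gives an attached family. By~(\ref{e:NW}) it has at least $MK^\delta/\ell^2$ pairs, and at most $3\%$ of them involve a wide flip.

Any tenth of these pairs contains at least $MK^{3\delta/4}$ vertex-disjoint pairs. To see this, take a maximal disjoint subfamily of that tenth, of size $n'$. Each pair in the tenth supplies a distinct directed edge from a tail to one of the $2n'$ vertices of the subfamily. A set of $R$ vertices of the cube spans at most $R\log_2R$ directed edges~\cite{Hart}. Taking $R\le2n'+M$ gives the claim.

By Lemma~\ref{l:cond} with $h=K^{\delta/4}$, any tenth of the pairs thus contains a $c\delta$-conditioned \emph{class} of at least $MK^{\delta/2}/40$ pairs. Remove such classes by a fixed rule until less than a tenth of the pairs remains. In some class, at least half of the pairs consist of two narrow flips. Across each of these pairs, $E$ changes by at most $4V$.

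\emph{Union bound.} Now let the data be random. Fix the auxiliary variables, together with a description consisting of the skeleton, $i$, $Y$, $I$, the numbers $F_x(V)$ for $x\in Y$, and the index of the class. There are at most $K^{CM}$ descriptions. The description and the rows outside $J$ determine the class, say of size $n$. Condition on those rows.

For each of the at most $2^n$ subfamilies of size at least $n/2$, apply Lemma~\ref{l:small} with $\omega=4V$. By~(\ref{e:J}), $\chi\le8\eta$. The probability that half of the class is narrow is therefore at most
\[
2^n\big(C\delta^{-3}\eta^{3/4}\big)^{n/4}\le e^{-n},
\]
once $\eta$ is small enough in terms of $\delta$. The event in the lemma thus has probability at most
\[
2K^2\cdot K^{CM}\exp\big(-MK^{\delta/2}/40\big)\le K^{-M}. \qedhere
\]
\end{proof}

\subsection{Counting open skeletons}

Let $\mathcal G$ be the event that every skeleton has at most $200M$ heavy rows, at most $\delta M$ irregular tails and at most $\delta M$ regular cliffs. By Lemmas~\ref{l:reg} and~\ref{l:cliff}, it fails with probability at most $3K^{-M}$.

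Write the steps of a skeleton as $(x_i,j_i)$, $1\le i\le M$. On $\mathcal G$, a skeleton with at least $(1-\delta)M$ open steps has an index set $O$ of size at least $(1-3\delta)M$ whose steps are open and whose tails are regular and not cliffs. By~(\ref{e:open}), the probability that $\mathcal G$ holds and such a skeleton exists is at most
\begin{equation}
\label{e:first}
\sum_O\EE\Bigg[\one_{\mathcal G}\sum_{\rm skeletons}\ \prod_{i\in O}
\frac{\one\{x_i\text{ regular and not a cliff},\ |\Delta_{j_i}(x_i)|\le W\}}{1+D(x_i)}\Bigg].
\end{equation}

Blur the energy with $\tau=\tau_1$, and define at every vertex the list
\[
\mathcal L(x)=\{j:\hat\Delta_j(x)\le\ell\tau_1\}.
\]
Fix data in $\mathcal G$ and a skeleton, and let $I$ consist of its heavy rows with $\xi_\mu\ne0$. With probability at least $1/2$ over $\xi$, the following all hold: $|I|\le800fM$, the bound~(\ref{e:J}), and $|\hat\Delta_j-\Delta_j|\le\ell\tau_1/2$ for every $j$ at every regular tail.

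In that case each flat step $i\in O$ with a regular tail has $j_i\in\mathcal L(x_i)$. If the tail is not a cliff, then also
\[
|\mathcal L(x_i)|\le F_{x_i}(W_*)\le K^\delta\big(1+D(x_i)\big).
\]
The product in~(\ref{e:first}) is therefore at most $K^{4\delta M}$ times the indicator that the steps in $O$ are flat, times the weight
\begin{equation}
\label{e:weight}
\prod_{i\in O}\frac{\one\{j_i\in\mathcal L(x_i)\}}{|\mathcal L(x_i)|}\ \prod_{i\notin O}\frac1K .
\end{equation}

We may use this bound in~(\ref{e:first}) at the cost of a factor $2$, an average over $\xi$, and a sum over all sets $I$ with $|I|\le800fM$ that satisfy~(\ref{e:J}). There are $e^{o(M)}$ such sets. For fixed $\xi$, $I$ and $O$, the weights~(\ref{e:weight}) depend only on the rows outside $J$. At each step they sum to at most one over the choice of coordinate. Their sum over skeletons is thus at most the factor $e^{o(M)}$ that comes from the starting vertices.

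Finally, condition on the rows outside $J$ and fix a skeleton. At least $M/4$ of the steps in $O$ are vertex-disjoint. By Lemma~\ref{l:cond} with $h=1$, they contain a $(c/\ell)$-conditioned family of at least $M/160$ pairs. Apply Lemma~\ref{l:small} with $\omega=W$, so that $\chi\le2K^{-\kappa/4}$. These steps are all flat with probability at most
\[
\big(C\ell^3K^{-3\kappa/16}\big)^{M/320}\le K^{-\kappa M/1920}.
\]
There are at most $2^M$ sets $O$, and $\delta=\kappa/10^4$. Hence~(\ref{e:first}) is at most
\[
2^{M+1}e^{o(M)}K^{(4\delta-\kappa/1920)M}\le K^{-\delta M}.
\]
Adding the probability that $\mathcal G$ fails gives $K^{-\delta M}+3K^{-M}\le e^{-M}$, which proves Proposition~\ref{p:main}.

\end{document}
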